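\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Vizing's conjecture holds up to a factor of $23/32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Vizing conjectured in 1963 that the domination number $\gamma$ is supermultiplicative under the Cartesian product $\square$. Clark and Suen (2000) proved the conjectured inequality up to a factor of $\frac12$. In 2026 this factor was raised to about $0.5643$ by Steiner, and then to $\frac23$ by Aliabadi and Krop. We prove that all graphs $G$ and $H$ satisfy
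$$\gamma(G\square H)\ge \frac{23}{32}\,\gamma(G)\gamma(H)=0.71875\,\gamma(G)\gamma(H).$$
The main new tool is a counting inequality for dominating sets of $G\square H$, which recovers part of the loss caused by counting each vertex once in its row and once in its column.
\end{abstract}

\section{Introduction}

The \emph{domination number} $\gamma(G)$ of a graph $G$ is the least number of vertices whose closed neighborhoods cover $V(G)$. The best-known open question about this parameter concerns the Cartesian product\footnote{The \emph{Cartesian product} $G\square H$ has vertex set $V(G)\times V(H)$. Two pairs are adjacent when they agree in one coordinate and are adjacent in the other.} of two graphs.

\begin{conj}[Vizing~\cite{vizing63,vizing68}]\label{con:vizing}
Any two graphs $G$ and $H$ satisfy $\gamma(G\square H)\ge\gamma(G)\gamma(H)$.
\end{conj}

The survey~\cite{survey} describes the many special cases that are known. Our subject is the approximate problem: for which constants $c$ does $\gamma(G\square H)\ge c\,\gamma(G)\gamma(H)$ hold for \emph{all} $G$ and $H$?

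Clark and Suen~\cite{clarksuen} showed that $c=\frac12$ is admissible. Lower-order terms were added by Suen and Tarr~\cite{suentarr} and by Zerbib~\cite{zerbib}, and Bre\v{s}ar~\cite{bresar} obtained a better constant when one factor has a small $2$-packing number. The first improvement for all graphs is due to Steiner~\cite{steiner}, who combined a new bound with those of Bre\v{s}ar and of Hou and Lu~\cite{houlu} to reach $c=\frac{5+\sqrt{73}}{24}\approx0.5643$. To our knowledge, the strongest result so far is the following.

\begin{thm}[Aliabadi and Krop~\cite{ak}]
Any two graphs $G$ and $H$ satisfy $\gamma(G\square H)\ge\frac23\gamma(G)\gamma(H)$.
\end{thm}

Aliabadi and Krop also showed that their inequalities and Steiner's cannot certify more than $\frac23$ when the graph parameters involved are treated as independent. Our main result passes this value. For the sake of an induction, we prove it for subsets. Given $S\subseteq V(G)$, let $\gamma_G(S)$ be the least number of vertices of $G$ whose closed neighborhoods cover $S$.

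\begin{thm}\label{thm:main}
For all graphs $G,H$ and all $S\subseteq V(G)$, $T\subseteq V(H)$, we have
$$\gamma_{G\square H}(S\times T)\ge\frac{23}{32}\,\gamma_G(S)\,\gamma_H(T).$$
In particular, $\gamma(G\square H)\ge\frac{23}{32}\gamma(G)\gamma(H)$.
\end{thm}

This does not settle Conjecture~\ref{con:vizing}. It also stays below the constant $\frac34$, which Bre\v{s}ar and Henning~\cite{clawfree} obtained when one factor is claw-free.

To state the inequality behind Theorem~\ref{thm:main}, we need some definitions. The \emph{excess} of $S\subseteq V(G)$ is
$$\varphi_G(S):=\max_{L\subseteq S}\Big(\gamma_G(L)-\frac{|L|}{3}\Big).$$
Suppose that $D\subseteq V(G\square H)$ dominates $S\times T$. Its \emph{rows} and \emph{columns} are the sets
$$D^h:=\{g\in V(G):(g,h)\in D\},\qquad D_g:=\{h\in V(H):(g,h)\in D\}.$$
For $p\in T$ we put
$$I_p:=\{g\in S:\ (g,p)\notin D\text{ and }D\cap(N_G(g)\times N_H[p])=\emptyset\}.$$

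\begin{thm}\label{thm:key}
Let $D$ dominate $S\times T$ in $G\square H$. Let $\kappa\le\gamma_G(S)-\varphi_G(S)$, and let $r:S\to[0,\frac13]$ be a function with $r(S)\le\kappa$. Then every $X\subseteq T$ satisfies
$$\frac43|D|\ \ge\ \kappa\,\gamma_H(T)+\sum_{h\in N_H[X]}|D^h|+\sum_{p\in X}\Big(\frac{|D^p|}{3}+r(I_p)-\kappa\Big).$$
\end{thm}

The proof starts from the double counting of Clark and Suen, in the form given to it by Bre\v{s}ar. The case $X=\emptyset$ is Steiner's argument for~\cite[Theorem~1.4]{steiner}, with the excess in place of his upper bound on it. Two further ideas are due to Aliabadi and Krop. One is to leave $N_H[X]$ out of the Clark--Suen partition, so that the rows indexed by $X$ are not counted a second time; they do this for a $2$-packing $X$. The other is to offset a loss caused by one factor against a gain in the other.

The new ingredient is the term $r(I_p)$. If $g\in I_p$, then the column $D_g$ dominates all of $N_H[p]\cap T$ on its own, and so it can do less elsewhere. This saving is similar in spirit to the bound of Hou and Lu. It comes with an additive error in each column, and the condition $r(S)\le\kappa$ is what allows us to absorb these errors.

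To deduce Theorem~\ref{thm:main}, we apply Theorem~\ref{thm:key} to a smallest counterexample, with $X$ a random subset of a set attaining the excess.

\paragraph*{Notation and Terminology.} Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, put $N_G[X]:=\bigcup_{v\in X}N_G[v]$, and omit the subscript when the graph is clear. A set $Z$ \emph{dominates} $S$ if $S\subseteq N[Z]$. A \emph{$2$-packing} is a set of vertices with pairwise disjoint closed neighborhoods, and $\rho_G(S)$ is the largest size of a $2$-packing of $G$ inside $S$. The matching number of a graph $F$ is $\nu(F)$. For a function $r$ on vertices, $r(S):=\sum_{v\in S}r(v)$. We repeatedly use the following consequence of $D$ dominating $S\times T$:
\begin{equation}\label{eq:basic}
\text{if $(g,h)\in S\times T$ and $g$ has no neighbor in $D^h$, then $h\in N_H[D_g]$.}
\end{equation}

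\paragraph*{Organization.} Section~\ref{sec:aux} describes the sets that attain the excess, constructs the random set $X$, and records what the domination of a single row implies. Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:key} and~\ref{thm:main}.

\paragraph*{AI Disclosure.} This paper was produced by an AI system. None of its proofs relies on a computer calculation.

\section{Auxiliary results}\label{sec:aux}

We use three known facts.

\begin{lem}\label{lem:known}\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Ore~\cite{ore})} A graph $F$ without isolated vertices has $\gamma(F)\le|V(F)|/2$.
\item[(b)] \emph{(Steiner~\cite[Lemma~2.2]{steiner}, after Bre\v{s}ar~\cite{bresar})} For every graph $G$ and every $S\subseteq V(G)$, we have $\gamma_G(S)\le(|S|+\rho_G(S))/2$.
\item[(c)] \emph{(Gallai's lemma, see~\cite[Section~3.1]{lp})} If $F$ is connected and $\nu(F-x)=\nu(F)$ for every vertex $x$, then $|V(F)|=2\nu(F)+1$.
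\end{enumerate}
\end{lem}

The first step in the next proof, discarding closed neighborhoods that contain three vertices of the set, is taken from~\cite[Lemma~2.3]{steiner}.

\begin{lem}\label{lem:structure}
Let $H$ be a graph and $T\subseteq V(H)$. There is a set $L\subseteq T$, partitioned into parts $L_1,\dots,L_t$ of odd size, such that
$$\varphi_H(T)=\sum_{i=1}^t\Big(\frac{|L_i|}{6}+\frac12\Big),$$
and such that every closed neighborhood in $H$ contains at most two vertices of $L$ and meets at most one part.
\end{lem}

\begin{proof}
Let $L\subseteq T$ be a smallest set with $\gamma_H(L)-|L|/3=\varphi_H(T)$. Suppose that some $N[v]$ contains at least three vertices of $L$. Deleting them lowers $\gamma_H(L)$ by at most $1$ and $|L|/3$ by at least $1$, contrary to the choice of $L$. Hence $|N[v]\cap L|\le2$ for every $v\in V(H)$.

Let $F$ be the graph on $L$ in which two vertices are adjacent if their closed neighborhoods in $H$ intersect, and let $L_1,\dots,L_t$ be the vertex sets of its components. Every closed neighborhood of $H$ then meets at most one part. The nonempty subsets of $L$ that can be dominated by one vertex are exactly the singletons and the edges of $F$. Therefore
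$$\gamma_H(L')=|L'|-\nu(F[L'])\qquad\text{for every }L'\subseteq L.$$
For $x\in L$ we have $\gamma_H(L\setminus\{x\})=\gamma_H(L)-1$, since otherwise deleting $x$ would increase $\gamma_H(L)-|L|/3$. Thus $\nu(F-x)=\nu(F)$ for every $x\in L$. By Lemma~\ref{lem:known}(c), each $|L_i|$ is odd and $\gamma_H(L)=\sum_i(|L_i|+1)/2$. Subtracting $|L|/3$ gives the formula for $\varphi_H(T)$.
\end{proof}

Next, we select a random subset of $L$ which is likely to dominate the neighbors of $L$.

\begin{lem}\label{lem:random}
Let $L=L_1\cup\dots\cup L_t$ be as in Lemma~\ref{lem:structure}. One can choose a \emph{special} vertex in each part so that the following holds. Assign a pair $(\theta_p,\pi_p)$ to each $p\in L$ according to the table
$$\begin{array}{l|ccc}
\text{size of the part containing }p&1&3&\ge5\\ \hline
p\text{ is special}&(1,1)&(\frac12,1)&(\frac58,1)\\[2pt]
p\text{ is not special}&&(\frac12,\frac12)&(\frac38,\frac12)
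\end{array}$$
and put $\pi_h:=0$ for $h\notin L$. Then there is a random set $X\subseteq L$ such that, for every $h\in V(H)$,
$$\mathbb P(h\in X)=\pi_h\qquad\text{and}\qquad\mathbb P(h\in N[X])\ge\pi_h+\sum_{p\in L\cap N(h)}\theta_p.$$
\end{lem}

\begin{proof}
The edges of $H[L]$ form a matching, and each of them lies inside one part. As the parts have odd size, we can split each part into one special vertex and some pairs, in such a way that every edge of $H[L]$ is one of the pairs. Let $X$ consist of all special vertices and of one vertex from each pair, chosen uniformly and independently. Then $\mathbb P(h\in X)=\pi_h$.

Suppose first that $h\in L$. If $h$ has no neighbor in $L$, the inequality is immediate. Otherwise its only neighbor $p$ in $L$ is paired with it, so $\mathbb P(h\in N[X])=1\ge\pi_h+\theta_p$.

Now suppose that $h\notin L$. If $h$ has at most one neighbor in $L$, it suffices to note that $\pi_p\ge\theta_p$ for all $p\in L$. Otherwise $h$ has exactly two neighbors $p,p'$ in $L$, and they lie in the same part. If one of them is special, or if they form a pair, then $\mathbb P(h\in N[X])=1\ge\theta_p+\theta_{p'}$. In the remaining case they belong to different pairs of a part of size at least $5$, and $\mathbb P(h\in N[X])=\frac34=\theta_p+\theta_{p'}$.
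\end{proof}

The following lemma gives two lower bounds on the number of vertices of $D$ in and next to a given row.

\begin{lem}\label{lem:row}
Let $D$ dominate $S\times T$ in $G\square H$, let $p\in T$, and put $m:=\sum_{h\in N_H(p)}|D^h|$. Then
$$|D^p|+\frac m3\ge\gamma_G(S)-\varphi_G(S).$$
Moreover, there is a $2$-packing $Q\subseteq I_p$ of $G$ with $|Q|\le m$ and $2|D^p|+m+|Q|\ge2\gamma_G(S)$.
\end{lem}

\begin{proof}
Put $U:=S\setminus N_G[D^p]$ and $Y:=\bigcup_{h\in N_H(p)}D^h$. By~\eqref{eq:basic} we have $U\subseteq Y$, and clearly $|Y|\le m$. The first assertion follows from
$$\gamma_G(S)\le|D^p|+\gamma_G(U)\le|D^p|+\frac{|U|}3+\varphi_G(S).$$
Let $Y'$ be the set of non-isolated vertices of $G[Y]$, and put $I:=U\setminus Y'$. A vertex of $I$ lies outside $N_G[D^p]$ and has no neighbor in $Y$, so $I\subseteq I_p$. Let $Q$ be a largest $2$-packing of $G$ inside $I$. Then $|Q|\le m$, and parts (a) and (b) of Lemma~\ref{lem:known} give
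$$\gamma_G(U)\le\frac{|Y'|}2+\frac{|I|+|Q|}2\le\frac{m+|Q|}2.$$
Together with $\gamma_G(S)\le|D^p|+\gamma_G(U)$, this proves the second assertion.
\end{proof}

We close the section by noting that the passage to subsets does not change the problem. This observation is not needed in the proofs.

\begin{obs}
Let $c>0$. If $\gamma(G\square H)\ge c\,\gamma(G)\gamma(H)$ for all graphs $G,H$, then $\gamma_{G\square H}(S\times T)\ge c\,\gamma_G(S)\gamma_H(T)$ for all $G,H,S,T$.
\end{obs}

\begin{proof}
Form $G_n$ from $n$ disjoint copies of $G$ by adding a vertex $z$ adjacent to all copies of the vertices outside $S$. Then $\gamma(G_n)\ge n\gamma_G(S)$. Form $H_n$ and $z'$ from $H$ and $T$ in the same way. If $D$ dominates $S\times T$, then $n^2$ copies of $D$, together with $\{z\}\times V(H_n)$ and $V(G_n)\times\{z'\}$, dominate $G_n\square H_n$. Hence $cn^2\gamma_G(S)\gamma_H(T)\le n^2|D|+O(n)$, and we let $n\to\infty$.
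\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We begin with the counting inequality.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $\ell:=\gamma_H(T)$, $W:=T\setminus N_H[X]$ and $s:=\gamma_H(W)$. Let $\{h_1,\dots,h_s\}$ dominate $W$, and partition $W$ into sets $B_i\subseteq N_H[h_i]$. Since $X\cup\{h_1,\dots,h_s\}$ dominates $T$, we have
$$\sigma:=|X|+s-\ell\ge0.$$
For each $i$, let $Z_i:=\bigcup_{h\in B_i}D^h$ and $U_i:=S\setminus N_G[Z_i]$. Then
$$\gamma_G(S)\le|Z_i|+\gamma_G(U_i)\le|Z_i|+\frac{|U_i|}3+\varphi_G(S),$$
so $\kappa\le|Z_i|+|U_i|/3$. For $g\in S$, let $m_g$ be the number of indices $i$ with $g\in U_i$. Summing over $i$, we obtain
\begin{equation}\label{eq:rows}
\kappa s\le|D|-\sum_{h\in N_H[X]}|D^h|+\frac13\sum_{g\in S}m_g.
\end{equation}

We now fix $g\in S$ and bound $m_g$ in two ways. If $g\in U_i$, then $D_g$ dominates $B_i$ by~\eqref{eq:basic}. So does $D_g\setminus X$, because $B_i$ is disjoint from $N_H[X]$. Thus $(D_g\setminus X)\cup\{h_i:g\notin U_i\}$ dominates $W$. This set has at most $|D_g\setminus X|+s-m_g$ elements, and therefore
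\begin{equation}\label{eq:col1}
m_g\le|D_g\setminus X|.
\end{equation}
For the second bound, let $P_g:=\{p\in X:g\in I_p\}$ and consider the set
$$(D_g\setminus X)\cup(X\setminus P_g)\cup\{h_i:g\notin U_i\}.$$
It dominates $W$ and $N_H[X\setminus P_g]$. It also contains $D_g$, since $P_g\cap D_g=\emptyset$ by the definition of $I_p$. If $p\in P_g$ and $h\in N_H[p]\cap T$, then $g$ has no neighbor in $D^h$, so $D_g$ dominates $h$ by~\eqref{eq:basic}. Hence the displayed set dominates all of $T$. This gives $\ell\le|D_g\setminus X|+|X|-|P_g|+s-m_g$, that is,
\begin{equation}\label{eq:col2}
m_g\le|D_g\setminus X|-|P_g|+\sigma.
\end{equation}

Multiply~\eqref{eq:col1} by $\frac13-r(g)$ and~\eqref{eq:col2} by $r(g)$, add them, and sum over $g\in S$. Since $\sum_gr(g)|P_g|=\sum_{p\in X}r(I_p)$ and $r(S)\le\kappa$, we get
$$\frac13\sum_{g\in S}m_g\le\frac13\Big(|D|-\sum_{p\in X}|D^p|\Big)-\sum_{p\in X}r(I_p)+\kappa\sigma.$$
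Substitute this into~\eqref{eq:rows} and use $s=\ell-|X|+\sigma$. The terms $\kappa\sigma$ cancel, and what remains is the asserted inequality.
\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c:=\frac{23}{32}$, and fix graphs $G$ and $H$ on disjoint vertex sets. Suppose that the theorem fails, and choose a counterexample $S,T$ with $|S|+|T|$ minimum. Write $k:=\gamma_G(S)$ and $\ell:=\gamma_H(T)$, and let $D$ dominate $S\times T$ with $|D|<ck\ell$. In particular, $k,\ell\ge1$. Define
$$f:=\max\Big\{\frac{\varphi_G(S)}k,\frac{\varphi_H(T)}\ell\Big\},\qquad K:=1-f.$$
By symmetry, we may assume that $\varphi_H(T)=f\ell$. Let $L=L_1\cup\dots\cup L_t\subseteq T$ be given by Lemma~\ref{lem:structure}. We will show that the random subset of $L$ from Lemma~\ref{lem:random} violates Theorem~\ref{thm:key}.

\medskip\noindent\textbf{Step 1: Weights.}
For $h\in V(H)$ and $g\in V(G)$, let
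$$\omega(h):=\frac{|D^h|}k,\qquad\omega(g):=\frac{|D_g|}\ell.$$
Thus $\omega(V(H))<c\ell$ and $\omega(V(G))<ck$. For a vertex $x$ of either graph, put $n(x):=\omega(N(x))$.

Let $p\in T$. After deleting the vertices in row $p$, the set $D$ still dominates $S\times(T\setminus N[p])$, and $\gamma_H(T\setminus N[p])\ge\ell-1$. By minimality, $|D|-|D^p|\ge ck(\ell-1)$, so $|D^p|<ck$. The same argument applies to columns, whence
\begin{equation}\label{eq:cap}
\omega(x)<\tfrac{23}{32}\qquad\text{for all }x\in S\cup T.
\end{equation}

For $g\in S$, define $I_g\subseteq T$ in the same way as $I_p$, with the roles of the two factors exchanged. Put $k_x:=k$ for $x\in T$ and $k_x:=\ell$ for $x\in S$. For each $x\in S\cup T$, Lemma~\ref{lem:row} or its mirror image provides a $2$-packing $Q_x\subseteq I_x$ in the other factor. With $q(x):=|Q_x|/k_x$, the lemma says that
\begin{equation}\label{eq:local}
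\omega(x)+\tfrac13n(x)\ge K,\qquad2\omega(x)+n(x)+q(x)\ge2,\qquad n(x)\ge q(x).
\end{equation}
The last two inequalities imply $\omega(x)+n(x)\ge1$.

For $p\in L$, put $\lambda(p):=1$ if $p$ forms a part by itself, and $\lambda(p):=\frac12$ otherwise. By Lemma~\ref{lem:structure}, every closed neighborhood in $H$ has $\lambda$-weight at most $1$. Also $\lambda(L_i)\ge\frac32\big(\frac{|L_i|}6+\frac12\big)$ for every $i$, since $|L_i|=1$ or $|L_i|\ge3$. Hence
$$\tfrac32f\ell\le\lambda(L)\le\sum_{p\in L}\lambda(p)\,\omega(N[p])\le\omega(V(H))<c\ell.$$
It follows that $f<\frac12$ and $K>\frac12$.

\medskip\noindent\textbf{Step 2: Applying Theorem~\ref{thm:key}.}
For $x\in S\cup T$, define
$$r(x):=\min\{\tfrac13,\tfrac43K\omega(x)\},\qquad e(x):=\tfrac13-r(x),$$
$$a(x):=\tfrac43\omega(x)+\frac{r(I_x)}{k_x}-K,\qquad b(x):=n(x)+a(x).$$
As $c<\frac34$, we have $r(S)\le Kk$ and $r(T)\le K\ell$. So Theorem~\ref{thm:key} applies with $\kappa=Kk$. Dividing its conclusion by $k$ and using $\frac43c=\frac{23}{24}$, we find that
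\begin{equation}\label{eq:master}
\omega(N[X])+\sum_{p\in X}\big(a(p)-\omega(p)\big)<\Big(f-\frac1{24}\Big)\ell\qquad\text{for all }X\subseteq T.
\end{equation}
The theorem also applies with the factors exchanged and $\kappa=K\ell$. Thus~\eqref{eq:master} holds for all $X\subseteq S$ as well, with $k$ in place of $\ell$. Taking $X=\emptyset$ shows that $f>\frac1{24}$, so
$$\mu:=1-\frac1{24f}\in(0,1).$$
If $X$ is a $2$-packing, the left side of~\eqref{eq:master} equals $b(X)$. In particular,
\begin{equation}\label{eq:packing}
\frac{b(Q_x)}{k_x}<f-\frac1{24}\qquad\text{for all }x\in S\cup T.
\end{equation}

\medskip\noindent\textbf{Step 3: Estimates for a single vertex.}
Let $x\in S\cup T$ and put $E(x):=e(Q_x)/k_x$. In this step we suppress the argument $x$ where possible. Since $r\ge0$ and $Q_x\subseteq I_x$, we have
\begin{equation}\label{eq:a}
a\ge\tfrac43\omega-K\qquad\text{and}\qquad a\ge\tfrac43\omega+\tfrac13q-E-K.
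\end{equation}
The first of these bounds, combined with $n\ge3(K-\omega)$ and with $\omega+n\ge1$, gives
\begin{equation}\label{eq:light}
b\ge2K-\tfrac53\omega\qquad\text{and}\qquad b\ge0.
\end{equation}
The second bound and~\eqref{eq:local} give
\begin{equation}\label{eq:b}
b\ge\tfrac23(2\omega+n+q)+\tfrac13(n-q)-E-K\ge\tfrac13+f-E+\tfrac13(n-q).
\end{equation}
Adding the two bounds in~\eqref{eq:a} and using~\eqref{eq:local} again, we obtain
\begin{equation}\label{eq:n2a}
n+2a\ge2\big(\omega+\tfrac13n\big)+\tfrac13(2\omega+n+q)-E-2K\ge\tfrac23-E.
\end{equation}

Next we bound $E$. Every $y\in S\cup T$ satisfies $b(y)\ge6Ke(y)$. If $e(y)=0$, this is the second part of~\eqref{eq:light}. Otherwise $6Ke(y)=2K-8K^2\omega(y)$, and it follows from the first part, as $8K^2>2$. Summing over $y\in Q_x$ and applying~\eqref{eq:packing}, we get
$$E(x)\le\varepsilon:=\frac{f-\frac1{24}}{6(1-f)}<\frac16.$$
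By~\eqref{eq:b} and~\eqref{eq:n2a}, every $x\in S\cup T$ therefore satisfies
\begin{equation}\label{eq:AB}
n+a\ge A:=\tfrac13+f-\varepsilon\qquad\text{and}\qquad n+2a\ge B:=\tfrac23-\varepsilon>\tfrac12.
\end{equation}
Finally, expanding both sides verifies the identity
$$96f(1-f)\Big(A+\frac B2-\mu\Big)=4-35f+104f^2-96f^3=(4f-1)^2\Big(\frac72-6f\Big)+\Big(\frac12-f\Big).$$
The right side is positive because $f<\frac12$. Hence
\begin{equation}\label{eq:triangle}
A+\tfrac12B\ge\mu.
\end{equation}

\medskip\noindent\textbf{Step 4: A sharper bound on $b$.}
We claim that
\begin{equation}\label{eq:single}
b(x)\ge\tfrac23\mu=\frac23-\frac1{36f}\qquad\text{for all }x\in S\cup T.
\end{equation}

Suppose first that $\frac13\le f<\frac12$. The inequality $(1-f)(6f-1)\ge2f-\frac1{12}$ holds at $f=\frac13$ and at $f=\frac12$, and thus in between by concavity. It says that $\varepsilon\le\frac{6f-1}{12}$. As $6f-1\ge3f$, we conclude that
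$$A-\tfrac23\mu=\frac{(6f-1)^2}{36f}-\varepsilon\ge\frac{6f-1}{12}-\varepsilon\ge0,$$
and~\eqref{eq:single} follows from~\eqref{eq:AB}.

Now suppose that $f<\frac13$, so that $K>\frac23$ and $\frac23\mu<\frac7{12}$. Let $x\in S\cup T$ minimize $b$, and put $\beta:=b(x)\ge0$. We may assume that $\beta<\frac7{12}$. If $y\in S\cup T$ has $e(y)>0$, then~\eqref{eq:light} yields
$$b(y)\ge2K-\tfrac53\omega(y)\ge\tfrac43-3K\omega(y)=\tfrac7{12}+\tfrac94e(y).$$
Consequently $b(y)\ge\beta+\frac94e(y)$ for every $y\in S\cup T$. Put $\bar q:=\min\{q(x),\frac9{32}\}$. Summing over $y\in Q_x$ and applying~\eqref{eq:packing}, we get
$$E(x)\le\tfrac49\big(f-\tfrac1{24}-\beta\bar q\big).$$
By~\eqref{eq:local} and~\eqref{eq:cap},
$$n(x)-q(x)\ge\max\{0,\,2-2\omega(x)-2q(x)\}\ge2\big(\tfrac9{32}-\bar q\big).$$
We insert both estimates into~\eqref{eq:b}. Since $\frac23\ge\frac49\beta$, this gives
$$\beta\ge\tfrac13+f-\tfrac49\big(f-\tfrac1{24}\big)+\tfrac49\beta\bar q+\tfrac23\big(\tfrac9{32}-\bar q\big)\ge\frac{19}{54}+\frac{5f}9+\frac\beta8.$$
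Thus $\beta\ge\frac{76}{189}+\frac{40}{63}f$. By the inequality of arithmetic and geometric means,
$$\beta+\frac1{36f}\ge\frac{76}{189}+2\sqrt{\frac{40}{63\cdot36}}=\frac{76+\sqrt{2520}}{189}>\frac{126}{189}=\frac23.$$
This proves~\eqref{eq:single}.

\medskip\noindent\textbf{Step 5: The contradiction.}
Let $X\subseteq L$ be the random set from Lemma~\ref{lem:random}. By that lemma,
$$\mathbb E\big[\omega(N[X])\big]\ge\sum_{p\in L}\big(\pi_p\omega(p)+\theta_pn(p)\big).$$
So the expectation of the left side of~\eqref{eq:master} is at least $\sum_{i=1}^t\Gamma_i$, where
$$\Gamma_i:=\sum_{p\in L_i}\big(\theta_pn(p)+\pi_pa(p)\big).$$
We check that $\Gamma_i\ge\mu\big(\frac{|L_i|}6+\frac12\big)$ for every $i$.

If $L_i=\{p\}$, then $\Gamma_i=b(p)\ge\frac23\mu$ by~\eqref{eq:single}.

If $|L_i|=3$, then the special vertex contributes $\frac12(n+2a)$ and each of the other two contributes $\frac12(n+a)$. By~\eqref{eq:AB} and~\eqref{eq:triangle}, we have $\Gamma_i\ge A+\frac12B\ge\mu$.

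If $|L_i|\ge5$, then by the same two inequalities each non-special vertex contributes
$$\tfrac38n+\tfrac12a=\tfrac14(n+a)+\tfrac18(n+2a)\ge\tfrac14\big(A+\tfrac12B\big)\ge\tfrac14\mu,$$
while the special vertex contributes
$$\tfrac58n+a=\tfrac14(n+a)+\tfrac38(n+2a)\ge\tfrac14\big(A+\tfrac12B\big)+\tfrac14B\ge\tfrac14\mu+\tfrac18\ge\tfrac13\mu.$$
Hence $\Gamma_i\ge\mu\big(\frac{|L_i|-1}4+\frac13\big)\ge\mu\big(\frac{|L_i|}6+\frac12\big)$, where the last inequality uses $|L_i|\ge5$.

Summing over all parts and using Lemma~\ref{lem:structure}, we find that the expectation of the left side of~\eqref{eq:master} is at least
$$\mu\,\varphi_H(T)=\mu f\ell=\Big(f-\frac1{24}\Big)\ell.$$
Some outcome of $X$ therefore violates~\eqref{eq:master}. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} M.~Aliabadi and E.~Krop. A $2/3$ bound for Vizing's conjecture. arXiv:2607.01109, 2026.

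\bibitem{bresar} B.~Bre\v{s}ar. Improving the Clark--Suen bound on the domination number of the Cartesian product of graphs. \emph{Discrete Math.} 340 (2017), 2398--2401.

\bibitem{survey} B.~Bre\v{s}ar, P.~Dorbec, W.~Goddard, B.~L. Hartnell, M.~A. Henning, S.~Klav\v{z}ar and D.~F. Rall. Vizing's conjecture: a survey and recent results. \emph{J. Graph Theory} 69 (2012), 46--76.

\bibitem{clawfree} B.~Bre\v{s}ar and M.~A. Henning. A $\frac34$-approximation of Vizing's conjecture for claw-free graphs. \emph{Discrete Appl. Math.} 284 (2020), 416--422.

\bibitem{clarksuen} W.~E. Clark and S.~Suen. An inequality related to Vizing's conjecture. \emph{Electron. J. Combin.} 7 (2000), Note~4.

\bibitem{houlu} X.~Hou and Y.~Lu. On the $\{k\}$-domination number of Cartesian products of graphs. \emph{Discrete Math.} 309 (2009), 3413--3419.

\bibitem{lp} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

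\bibitem{ore} O.~Ore. \emph{Theory of Graphs}. Amer. Math. Soc. Colloq. Publ. 38, 1962.

\bibitem{steiner} R.~Steiner. A constant-factor step towards Vizing's conjecture. arXiv:2606.14414, 2026.

\bibitem{suentarr} S.~Suen and J.~Tarr. An improved inequality related to Vizing's conjecture. \emph{Electron. J. Combin.} 19(1) (2012), Paper~8.

\bibitem{vizing63} V.~G. Vizing. The Cartesian product of graphs. \emph{Vy\v{c}isl. Sistemy} 9 (1963), 30--43.

\bibitem{vizing68} V.~G. Vizing. Some unsolved problems in graph theory. \emph{Russian Math. Surveys} 23(6) (1968), 125--141.

\bibitem{zerbib} S.~Zerbib. An improved bound in Vizing's conjecture. \emph{Graphs Combin.} 35 (2019), 1401--1404.

\end{thebibliography}
\end{document}
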